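\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fp}{\lfloor p \rfloor}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{A sharp uniform estimate for rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons and Xu proved that two $p$-rough paths whose first $\fp$ levels are close in a uniform sense are close at every level. We strengthen this to a Lipschitz estimate with respect to a weak, averaged distance. The estimate holds for the higher iterated integrals, and also for the flows of nonlinear equations with $\Lip(\gamma)$ vector fields, $\gamma>p$. For every $p>1$ and a general modulus of closeness, it gives the exact order of the worst possible error. In particular, the logarithm in the theorem of Lyons and Xu cannot be removed for any $p>1$. As an application, we obtain the Wong--Zakai rate $2H-\frac12$, with no loss, for fractional Brownian motion in the whole range $\frac14<H<\frac12$.
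\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $X$ and $Y$ be $p$-rough paths with a common control $\omega$, and suppose that
\begin{align} \label{LX assumption}
\|X^k_{s,t}-Y^k_{s,t}\| \le \epsilon\, \frac{\omega(s,t)^{\frac{k-\delta}{p}}}{\beta (\frac kp)!}, \qquad k=1,\dots,\fp .
\end{align}
When $\delta=0$, Lyons' continuity theorem (Theorem 2.2.2 in \cite{L}) carries this bound to all levels. Lyons and Xu (Theorem 1.1 in \cite{LX}) allowed any $\delta\in[0,1]$, and showed that the higher levels then differ by at most a multiple of
\begin{align} \label{LX rates}
\epsilon \ \ \text{if } \delta<1-\{p\}, \qquad
\epsilon\log\tfrac1\epsilon \ \ \text{if } \delta=1-\{p\}, \qquad
\epsilon^{\frac{1-\{p\}}{\delta}} \ \ \text{if } \delta>1-\{p\}.
\end{align}
They remarked that the logarithm can be removed when $p=1$, by a method which does not extend to $p>1$.

Besides the question of whether \eqref{LX rates} is optimal, there are two reasons to look for a stronger estimate. The first comes from the equations
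\begin{align} \label{RDE}
dy=V(y)\,dX, \qquad d\tilde y=V(\tilde y)\,dY .
\end{align}
If $V$ is linear, one can compare the solutions by summing over all levels, as in \cite{LX}. For nonlinear $V$, the approach of \cite{FR,RX} is to regard $X$ and $Y$ as $p'$-rough paths for a larger $p'$. This requires more derivatives of $V$, and it loses part of the rate.

The second reason is that \eqref{LX assumption} is a bound on the worst interval. For random paths one usually knows moments on each fixed interval, and passing to the worst interval costs a further part of the rate. We give one estimate which avoids both losses, and we show that it is optimal.

\medskip
\noindent\textit{Notation.} Throughout, $p\ge1$, $\{p\}=p-\fp$ and $x!=\Gamma(x+1)$. We fix an integer $n\ge\fp$, the number of levels on which information is available, and put
\[
\theta=\frac{n+1}{p}-1>0 .
\]
The basic case is $n=\fp$, where $p\theta=1-\{p\}$. We write $R=X-Y$, and $X_I=X_{u,v}$, $\omega(I)=\omega(u,v)$ for $I=[u,v]$. The value of $C$ may change from line to line.

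\subsection{Main results}

We first describe the idea. The proof in \cite{LX} estimates level $\fp+1$ along dyadic partitions and then proceeds by induction on the level. For the induction one needs a bound on every subinterval at each step. We keep the dyadic partitions, but replace the induction by an identity which expresses all levels of $R$ linearly in terms of the first $n$. Only sums over the intervals of each partition then appear.

Let $W\ge\omega(s,t)$. A \emph{dyadic system of size $W$} on $[s,t]$ is a sequence of partitions $(\cP_K)_{K\ge0}$ such that $\cP_0=\{[s,t]\}$, $\cP_{K+1}$ is obtained by cutting each interval of $\cP_K$ in two, and $\omega(I)\le 2^{-K}W$ for $I\in\cP_K$. Such systems always exist. Given one, set
\begin{align} \label{distance}
D_{s,t}=\sum_{K=0}^\infty\ \sum_{I\in\cP_K}\ \sum_{k=1}^n \big(2^{-K}W\big)^{\frac{n+1-k}{p}}\,\|X^k_I-Y^k_I\| .
\end{align}

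A \emph{modulus} is a non-increasing function $\rho:(0,\infty)\to[0,2]$. We call $X$ and $Y$ \emph{$\rho$-close} if
\begin{align} \label{close}
\|X^k_I-Y^k_I\|\le\rho(r)\,\frac{r^{k/p}}{\beta(\frac kp)!} \qquad \text{whenever } k\le n \text{ and } \omega(I)\le r\le\omega(0,1),
\end{align}
and we define
\[
\Phi_\rho(r)=\int_0^r\rho(u)\,u^{\theta-1}\,du .
\]

In all three theorems below, $X$ and $Y$ are controlled by $\omega$ with a constant $\beta\ge\beta_p$, where $\beta_p$ depends only on $p$ (see Section 2). This can always be arranged by multiplying $\omega$ by a constant.

\begin{thm} \label{main}
There is $C=C(p,n)$ such that, for every $m\ge n+1$, every $s<t$ and every dyadic system on $[s,t]$,
\begin{align} \label{main bound}
\|X^m_{s,t}-Y^m_{s,t}\|\le C\,\frac{\omega(s,t)^{\frac{m-n-1}{p}}}{\beta(\frac mp)!}\,D_{s,t}.
\end{align}
In particular, if $X$ and $Y$ are $\rho$-close, then
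\begin{align} \label{modulus bound}
\|X^m_{s,t}-Y^m_{s,t}\|\le \frac C\beta\,\Phi_\rho\big(\omega(s,t)\big)\,\frac{\omega(s,t)^{\frac mp-\theta}}{\beta(\frac mp)!}.
\end{align}
\end{thm}

The same distance governs \eqref{RDE}. Let $\phi^X_{s,t}$ and $\phi^Y_{s,t}$ be the two flows, and put $L=\sup_{u\le v}\Lip(\phi^X_{u,v})$.

\begin{thm} \label{flows}
Let $X$ and $Y$ be weakly geometric, and let $V\in C_b^{n,\alpha}$, where $\alpha\in[0,1]$ and $n+\alpha>p$. There is $C$, depending only on $p,n,\alpha$ and $V$, such that $L\le 2^{1+C\omega(0,1)}$ and
\begin{align} \label{flow bound}
\sup_y\big|\phi^X_{s,t}(y)-\phi^Y_{s,t}(y)\big|\le CL\Big(\sum_{k=1}^n\|X^k_{s,t}-Y^k_{s,t}\|+D_{s,t}\Big).
\end{align}
If $X$ and $Y$ are $\rho$-close, the left side is at most $C'\Phi_\rho(\omega(0,1))$ for all $s<t$, where $C'$ depends in addition on $\omega(0,1)$.
\end{thm}

For $n=\fp$, the assumption on $V$ is the usual one for uniqueness of solutions. The next theorem shows that $\Phi_\rho$ is the exact order in both results.

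\begin{thm} \label{sharp}
Let $p>1$, $n=\fp$, $\beta\ge\beta_p$ and $\omega(s,t)=t-s$. Let $\rho$ be a modulus such that $r^{n/p}\rho(r)$ is non-decreasing on $(0,1]$. Then there are $\rho$-close weakly geometric rough paths $X,Y$ in $\RR^3$, controlled by $\omega$ with constant $\beta$ and equal below level $n$, such that
\[
\|X^m_{0,1}-Y^m_{0,1}\|\ge c_m\,\Phi_\rho(1) \quad \text{for all } m>n, \qquad
\big|\phi^X_{0,1}(0)-\phi^Y_{0,1}(0)\big|\ge c\,\Phi_\rho(1).
\]
The vector fields belong to $C_b^\infty$. Neither they nor the constants $c_m,c>0$ depend on $\rho$.
\end{thm}

To compare with \cite{LX}, take $n=\fp$. Assumption \eqref{LX assumption} implies $\rho$-closeness with $\rho(r)=\min\{2,\epsilon r^{-\delta/p}\}$. For this modulus and any $\delta\ge0$, integration gives
\begin{align} \label{three cases}
\Phi_\rho(r)\le
\begin{cases}
\dfrac{\epsilon\, r^{\theta-\delta/p}}{\theta-\delta/p}, & \delta<1-\{p\},\\[3mm]
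\dfrac\epsilon\theta\Big(1+\log_+\dfrac{2r^\theta}{\epsilon}\Big), & \delta=1-\{p\},\\[3mm]
\Big(\dfrac2\theta+\dfrac{2}{\delta/p-\theta}\Big)\Big(\dfrac\epsilon2\Big)^{\frac{1-\{p\}}{\delta}}, & \delta>1-\{p\},
\end{cases}
\end{align}
and for $r=1$ these are the exact orders as $\epsilon\to0$. Thus \eqref{modulus bound} contains the three estimates \eqref{LX rates}, with the same powers of $\omega$ and the same factorials. As in \cite{LX}, the constants are absorbed by taking $\beta$ large; we do not try to match the numerical thresholds given there.

Theorem \ref{flows} extends the three rates to nonlinear equations. Theorem \ref{sharp} shows that, under \eqref{LX assumption}, none of them can be improved for any $p>1$. This includes the logarithm, so the case $p=1$ is a true exception.

\begin{remark}
Let $p>1$, $n=\fp$ and $\omega(0,1)=1$. We note two further consequences.

(i) Suppose only that $\sup_{s,t}\|X^k_{s,t}-Y^k_{s,t}\|\le\epsilon$ for $k\le\fp$. Then \eqref{close} holds with $\rho(r)=\min\{2,\beta\epsilon r^{-\fp/p}\}$. Hence the optimal H\"older exponent in the supremum distance, both for the higher levels and for the flow, is $(1-\{p\})/\fp$, and it is attained. For an integer $p\ge2$ the rate is $\epsilon^{1/p}$, whereas interpolation and \cite{LX} give $\epsilon^{1/p}\log\frac1\epsilon$.

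(ii) Let $\rho=\min\{2,\epsilon\rho_0\}$, with $\rho_0$ non-increasing and $r^{n/p}\rho_0(r)$ non-decreasing. By monotone convergence, the worst error is $O(\epsilon)$ if and only if $\int_0^1\rho_0(r)r^{\theta-1}dr<\infty$.
\end{remark}

\begin{remark}
Several tools below come from earlier work. Partitions which are dyadic with respect to a control are used in \cite{LX}, and Dini-type conditions appear in the sewing lemma of \cite{FPM}. The treatment of Euler remainders follows Davie \cite{D} and Friz and Victoir \cite{FV}. Lacunary series are the classical way to show that Young's inequality \cite{Y} fails at its endpoint; we adapt them to general moduli and to all $p>1$.
\end{remark}

\subsection{Structure of the paper}

Section 2 recalls the facts about rough paths that we need, and Section 3 contains the lemmas. Theorems \ref{main} and \ref{flows} are proved in Section 4, and Theorem \ref{sharp} in Section 5. In Section 6 we apply the estimates to fractional Brownian motion.

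\section{Elements from rough path theory}

We work in the algebra of formal tensor series over $\RR^d$, and omit the sign $\otimes$. The level $k$ part of a series $a$ is $a^k$, and the coefficient of a word $w=i_1\cdots i_k$ is $a^w$. Norms are Euclidean. The proof of Theorem \ref{main} uses only $\|ab\|\le\|a\|\|b\|$, so that theorem is dimension free.

\begin{defn}
A control is a continuous function $\omega(s,t)\ge0$, $0\le s\le t\le1$, which vanishes for $s=t$ and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$. A $p$-rough path controlled by $\omega$ with constant $\beta$ is a family $X_{s,t}$ of series truncated at level $\fp$, with $X^0=1$ and $X_{s,u}X_{u,t}=X_{s,t}$, such that
\begin{align} \label{control}
\|X^k_{s,t}\|\le\beta^{-1}F_k(\omega(s,t)), \qquad F_k(r):=\frac{r^{k/p}}{(k/p)!},
\end{align}
for $1\le k\le\fp$. It is weakly geometric if each $X_{s,t}$ is the exponential of a Lie element.
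\end{defn}

By continuity, any interval $I$ can be cut into two intervals $I',I''$ with $\omega(I')=\omega(I'')\le\frac12\omega(I)$. Repeating this produces a dyadic system. We always write $I'$ for the left piece and $I''$ for the right piece of an interval that has been cut.

\begin{thm}[Theorem 2.2.1 in \cite{L}] \label{extension}
There is $\beta^*=\beta^*(p)\ge1$ such that, if $\beta\ge\beta^*$, then $X$ has a unique multiplicative extension to all levels with $\|X^k_{s,t}\|=O(\omega(s,t)^{k/p})$ for each $k$. The extension satisfies \eqref{control} for all $k\ge1$.
\end{thm}

We denote the extension by $X$ as well, and set $\beta_p=2^{\fp}\beta^*$. If $X$ is weakly geometric, then its extension satisfies the shuffle identities: $X^vX^w$ is the sum of the coefficients of all shuffles of $v$ and $w$.

We use two inequalities for $F_k$. For $x,y\ge0$,
\begin{align} \label{neo}
\sum_{a+b=M}F_a(x)F_b(y)\le p\,F_M(x+y), \qquad F_{a+b}(x)\le F_a(x)F_b(x).
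\end{align}
The first is the neo-classical inequality of Hara and Hino \cite{HH}. The second follows from the log-convexity of $\Gamma$.

Let $C_b^{j,\alpha}$ be the space of functions with bounded continuous derivatives of orders $0,\dots,j$, the last being $\alpha$-H\"older. For vector fields $V_1,\dots,V_d\in C_b^{n,\alpha}$ on $\RR^{d'}$ and $w=i_1\cdots i_k$, let $\cV_w$ be the differential operator $V_{i_1}\cdots V_{i_k}$, and let $V_w=\cV_w\mathrm{Id}$. Then $V_w\in C_b^{n+1-|w|,\alpha}$ for $1\le|w|\le n$. The Euler step is
\[
\mu(y,a)=y+\sum_{1\le|w|\le n}V_w(y)\,a^w .
\]

\begin{thm}[Theorems 10.14, 10.26 and Corollary 10.15 in \cite{FV}] \label{euler}
Let $X$ be weakly geometric, and let $V\in C_b^{n,\alpha}$ with $n+\alpha>p$. Then $dy=V(y)dX$ has a unique continuous solution from each starting point, and the solutions form a flow $\phi^X$. There is $A=A(p,n,V)$ such that the remainder
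\[
Q^X_I(y):=\phi^X_I(y)-\mu(y,X_I)
\]
satisfies $|Q^X_I(y)|\le A\,\omega(I)^{(n+1)/p}$ whenever $\omega(I)\le1$.
\end{thm}

\section{Some preliminary lemmas}

The assumption $\beta\ge\beta_p$ leaves room for a geometric factor in \eqref{control}.

\begin{lem} \label{decay}
For $k\ge1$ we have $\|X^k_I\|\le 2^{\fp}\beta^{-1}\,2^{-k}F_k(\omega(I))$. Consequently, for all $k\ge0$,
\[
\|X^k_I\|\le2^{-k}F_k(\omega(I))\le\omega(I)^{k/p}.
\]
\end{lem}

\begin{proof}
The first $\fp$ levels satisfy \eqref{control} with the control $2^{-p}\omega$ and the constant $2^{-\fp}\beta\ge\beta^*$. Now apply Theorem \ref{extension}. The last inequality holds because $x!\ge\frac12$ for $x\ge0$.
\end{proof}

The next lemma replaces the induction on the level.

\begin{lem} \label{identity}
Let $(\cP_K)$ be a dyadic system on $[s,t]$. For an interval $I$ of the system, put
\[
G_I=\sum_{k=1}^n\ \sum_{j\ge n+1-k}\big(R^k_{I'}\,Y^j_{I''}+X^j_{I'}\,R^k_{I''}\big).
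\]
Then, for every $m\ge n+1$,
\[
R^m_{s,t}=\sum_{K=0}^\infty\ \sum_{I=[u,v]\in\cP_K}\big(X_{s,u}\,G_I\,Y_{v,t}\big)^m .
\]
\end{lem}

\begin{proof}
Since $X_{s,v}Y_{v,t}-X_{s,u}Y_{u,t}=X_{s,u}R_{u,v}Y_{v,t}$, every partition $\cP$ of $[s,t]$ satisfies
\begin{align} \label{telescope}
R_{s,t}=\sum_{[u,v]\in\cP}X_{s,u}\,R_{u,v}\,Y_{v,t}.
\end{align}
Let $\pi$ be the projection onto the levels $0,\dots,n$, and define
\[
S_K=\sum_{[u,v]\in\cP_K}X_{s,u}\,(\pi R_{u,v})\,Y_{v,t}.
\]
For each $j\ge n+1$, Lemma \ref{decay} gives $\sum_{I\in\cP_K}\|R^j_I\|\le 2^{K+1}(2^{-K}W)^{j/p}$, which tends to $0$. Hence $S_K^m\to R^m_{s,t}$ by \eqref{telescope}. Also $S_0^m=0$.

Let $I=[u,v]\in\cP_K$. Its two pieces contribute $X_{s,u}Z_IY_{v,t}$ to $S_{K+1}$, where
\[
Z_I=(\pi R_{I'})\,Y_{I''}+X_{I'}\,(\pi R_{I''}).
\]
Since $R_I=R_{I'}Y_{I''}+X_{I'}R_{I''}$, we have $\pi R_I=\pi Z_I$. As $R^0=0$, it follows that $Z_I-\pi R_I=G_I$. Thus $S_{K+1}-S_K=\sum_{I\in\cP_K}X_{s,u}G_IY_{v,t}$, and we sum over $K$.
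\end{proof}

In the rest of this section, the assumptions of Theorem \ref{flows} are in force. For $0\le l\le n-1$ and $g\in C_b^{l+1,\alpha}$, define
\[
T_g(y,a,z)=g\big(\mu(y,a)+z\big)-\sum_{0\le|w|\le l}\cV_wg(y)\,a^w .
\]

\begin{lem} \label{composition}
Let $h\le1$. Suppose that $a,\tilde a$ have scalar part $1$ and satisfy the shuffle identities, that $\|a^k\|,\|\tilde a^k\|\le h^k$ for $k\le n$, and that $|z|,|\tilde z|\le Ah^{n+1}$. Then $|T_g(y,a,z)|\le Ch^{l+1}$, and
\[
|T_g(y,a,z)-T_g(\tilde y,\tilde a,\tilde z)|\le C\Big(h^{l+\alpha}|y-\tilde y|+\sum_{k=1}^nh^{(l+1-k)_+}\|a^k-\tilde a^k\|+|z-\tilde z|\Big).
\]
\end{lem}

\begin{proof}
The first bound follows from the second on taking $(\tilde y,\tilde a,\tilde z)=(y,1,0)$, where $T_g$ vanishes. For the second, put $\xi=\mu(y,a)-y+z$ and define $\tilde\xi$ likewise. Then $|\xi|,|\tilde\xi|\le Ch$, and
\[
|\xi-\tilde\xi|\le C\Big(h|y-\tilde y|+\sum_{k=1}^n\|a^k-\tilde a^k\|+|z-\tilde z|\Big).
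\]
Write
\[
g(y+\xi)=P+\Theta(y,\xi), \qquad P=\sum_{j=0}^l\frac1{j!}D^jg(y)(\xi,\dots,\xi).
\]
The derivatives $\partial_\xi\Theta$ and $\partial_y\Theta$ are the remainders of $Dg(y+\xi)$ after subtracting its Taylor polynomials of degrees $l-1$ and $l$. They are therefore $O(|\xi|^l)$ and $O(|\xi|^{l+\alpha})$ respectively. Hence
\[
|\Theta(y,\xi)-\Theta(\tilde y,\tilde\xi)|\le C\big(h^{l+\alpha}|y-\tilde y|+h^l|\xi-\tilde\xi|\big),
\]
which is within the claimed bound.

The term $P$ is a polynomial in the coordinates of $a$ and $z$, whose coefficients are bounded Lipschitz functions of $y$. Give weight $|w|$ to $a^w$, and weight $n+1$ to $z$. For $1\le|w|\le l$, the Leibniz rule yields
\[
\cV_wg=\sum_{j\ge1}\frac1{j!}\sum D^jg\,(V_{w_1},\dots,V_{w_j}),
\]
where the inner sum is over all ways of distributing the letters of $w$ among $j$ non-empty subwords $w_1,\dots,w_j$, keeping their order. By the shuffle identities, the monomials of $P$ of weight at most $l$ therefore add up to $\sum_{|w|\le l}\cV_wg(y)a^w$.

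Each remaining monomial has weight $q\ge l+1$. Changing one factor at a time, we see that it changes by at most
\[
C\Big(h^q|y-\tilde y|+\sum_{k=1}^nh^{(q-k)_+}\|a^k-\tilde a^k\|+|z-\tilde z|\Big).
\]
This is again within the claimed bound.
\end{proof}

\begin{lem} \label{one step}
Let $I$ be cut into $I'$ and $I''$, and let $\omega(I)^{1/p}\le h\le1$. Put $y'=\phi^X_{I'}(y)$ and $\tilde y'=\phi^Y_{I'}(\tilde y)$. Then
\begin{align*}
|Q^X_I(y)-Q^Y_I(\tilde y)| &\le (1+Ch)\,|Q^X_{I'}(y)-Q^Y_{I'}(\tilde y)|+|Q^X_{I''}(y')-Q^Y_{I''}(\tilde y')|\\
&\quad+Ch^{n+\alpha}|y-\tilde y|+C\sum_{k=1}^nh^{n+1-k}\big(\|R^k_{I'}\|+\|R^k_{I''}\|\big).
\end{align*}
\end{lem}

\begin{proof}
The flow property gives $\phi^X_I(y)=\mu(y',X_{I''})+Q^X_{I''}(y')$, and multiplicativity gives
\[
\mu(y,X_I)=\mu(y,X_{I'})+\sum_{1\le|w|\le n}X^w_{I''}\sum_{0\le|v|\le n-|w|}\cV_vV_w(y)\,X^v_{I'} .
\]
Subtracting, and using $y'=\mu(y,X_{I'})+Q^X_{I'}(y)$, we get
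\[
Q^X_I(y)=Q^X_{I'}(y)+Q^X_{I''}(y')+\sum_{1\le|w|\le n}T_{V_w}\big(y,X_{I'},Q^X_{I'}(y)\big)\,X^w_{I''},
\]
where $T_{V_w}$ is taken with $l=n-|w|$. The same identity holds for $Y$ and $\tilde y$. Write $T,\tilde T$ for the two values of $T_{V_w}$, and let $b=|w|$. Then
\[
|TX^w_{I''}-\tilde TY^w_{I''}|\le h^b|T-\tilde T|+Ch^{n+1-b}\|R^b_{I''}\| .
\]
The claim now follows from Lemma \ref{composition}, since $b\ge1$ and $b+l=n$.
\end{proof}

\begin{lem} \label{lipschitz}
There is $\eta\in(0,1]$, depending only on $p,n,\alpha$ and $V$, such that $\omega(I)\le\eta$ implies
\[
\Lip(\phi^X_I)\le2, \qquad \Lip(Q^X_I)\le C\,\omega(I)^{(n+\alpha)/p}.
\]
\end{lem}

\begin{proof}
Let $I=[s,t]$ and $W=\omega(I)\le1$. Let $y_u$ and $\tilde y_u$ be two solutions on $I$, both driven by $X$, and let $M=\sup_{u\in I}|y_u-\tilde y_u|$. Given $t'\in I$, take a dyadic system of size $W$ on $[s,t']$, and put
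\[
h_K=(2^{-K}W)^{1/p}, \qquad q_K=\sum_{[u,v]\in\cP_K}|Q^X_{u,v}(y_u)-Q^X_{u,v}(\tilde y_u)| .
\]
Lemma \ref{one step} with $Y=X$ gives
\[
q_K\le(1+Ch_K)\,q_{K+1}+C2^Kh_K^{n+\alpha}M .
\]
The product $\prod_K(1+Ch_K)$ is bounded by a constant, and $q_K\to0$ by Theorem \ref{euler}. Since $n+\alpha>p$, iteration gives $q_0\le CW^{(n+\alpha)/p}M$.

The map $y\mapsto\mu(y,X_{s,t'})-y$ has Lipschitz constant at most $CW^{1/p}$. It follows that $M\le|y_s-\tilde y_s|+CW^{1/p}M$, so $M\le2|y_s-\tilde y_s|$ when $W$ is small. This is the first claim. The second is the bound on $q_0$ with $t'=t$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{flows}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=m-n-1$. Fix $I=[u,v]\in\cP_K$ and $k\le n$, and let $l=n+1-k$. In Lemma \ref{identity}, the terms of $(X_{s,u}G_IY_{v,t})^m$ which contain $R^k_{I'}$ are
\[
\sum_{a+b+c=M}X^a_{s,u}\,R^k_{I'}\,Y^{l+b}_{I''}\,Y^c_{v,t}.
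\]
By Lemma \ref{decay} and \eqref{neo}, the norm of this sum is at most
\begin{align*}
&\frac{2^{\fp}}{\beta}\,2^{-M-l}F_l(\omega(I''))\,\|R^k_{I'}\|\sum_{a+b+c=M}F_a(\omega(s,u))\,F_b(\omega(I''))\,F_c(\omega(v,t))\\
&\qquad\le\frac{2^{\fp}p^2}{\beta}\,2^{-M}F_M(\omega(s,t))\,\big(2^{-K-1}W\big)^{l/p}\,\|R^k_{I'}\| .
\end{align*}
The terms containing $R^k_{I''}$ are bounded in the same way. Each interval of $\cP_{K+1}$ occurs exactly once as an $I'$ or an $I''$. Summing over $k$, $I$ and $K$, we obtain
\[
\|R^m_{s,t}\|\le\frac{2^{\fp}p^2}{\beta}\,2^{-M}F_M(\omega(s,t))\,D_{s,t}.
\]
The ratio $(\frac{M+n+1}{p})!\big/(\frac Mp)!$ grows polynomially in $M$, so it is at most $C2^M$. This proves \eqref{main bound}.

Now suppose that $X$ and $Y$ are $\rho$-close. Let $\omega(s,t)\le W\le\omega(0,1)$ and $r_K=2^{-K}W$. Since $\rho$ is non-increasing,
\begin{align} \label{D and Phi}
D_{s,t}\le\frac{2nW}{\beta}\sum_{K\ge0}\rho(r_K)\,r_K^\theta
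\le\frac{2nW}{\beta}\,\frac{\theta}{1-2^{-\theta}}\sum_{K\ge0}\int_{r_{K+1}}^{r_K}\rho(u)u^{\theta-1}du
=\frac{CW}{\beta}\,\Phi_\rho(W).
\end{align}
Taking $W=\omega(s,t)$ gives \eqref{modulus bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
Let $\eta$ be as in Lemma \ref{lipschitz}. By superadditivity, $[0,1]$ can be cut into at most $1+\omega(0,1)/\eta$ intervals with $\omega\le\eta$. This gives the bound on $L$. For \eqref{flow bound} we distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $W\le\eta$.

Put $h_K=(2^{-K}W)^{1/p}$ and $q(I)=\|Q^X_I-Q^Y_I\|_\infty$. Since the $V_w$ are bounded,
\begin{align} \label{flow by remainder}
\|\phi^X_I-\phi^Y_I\|_\infty\le q(I)+C\sum_{k=1}^n\|R^k_I\| .
\end{align}
We apply Lemma \ref{one step} to $I\in\cP_K$, with $h=h_K$ and $\tilde y=y$. By Lemma \ref{lipschitz} and \eqref{flow by remainder},
\[
|Q^X_{I''}(y')-Q^Y_{I''}(\tilde y')|\le q(I'')+Ch_K^{n}|y'-\tilde y'|
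\le q(I'')+Ch_K^n\Big(q(I')+\sum_{k=1}^n\|R^k_{I'}\|\Big).
\]
Hence $q_K=\sum_{I\in\cP_K}q(I)$ satisfies
\[
q_K\le(1+Ch_K)\,q_{K+1}+C\sum_{I\in\cP_{K+1}}\sum_{k=1}^nh_{K+1}^{n+1-k}\|R^k_I\| .
\]
As before, $q_K\to0$ and $\prod_K(1+Ch_K)\le C$. Therefore $q_0\le CD_{s,t}$. With \eqref{flow by remainder}, this proves \eqref{flow bound} without the factor $L\ge1$.

\medskip
\noindent\textbf{Case 2.} $W>\eta$.

Choose $K$ with $\eta/2<2^{-K}W\le\eta$. For any partition $\cP$ of $[s,t]$, summing the differences $\phi^X_{u,t}\circ\phi^Y_{s,u}-\phi^X_{v,t}\circ\phi^Y_{s,v}$ over $[u,v]\in\cP$ gives
\begin{align} \label{flow telescope}
\|\phi^X_{s,t}-\phi^Y_{s,t}\|_\infty\le L\sum_{I\in\cP}\|\phi^X_I-\phi^Y_I\|_\infty .
\end{align}
Take $\cP=\cP_K$, and apply Case 1 to each $I$, with the induced system of size $2^{-K}W$. The corresponding quantities $D_I$ add up to at most $D_{s,t}$. Since $2^{-K}W>\eta/2$, we also have $\sum_{I\in\cP_K}\sum_k\|R^k_I\|\le CD_{s,t}$. This proves \eqref{flow bound}.

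\medskip
Finally, suppose that $X$ and $Y$ are $\rho$-close, and take $W=\omega(0,1)$. The last assertion follows from \eqref{D and Phi}, from \eqref{close} with $r=W$, and from $\rho(W)\le\theta W^{-\theta}\Phi_\rho(W)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}
Put $\sigma=1-\frac1p\in(0,1)$ and $f(r)=r^{n/p}\rho(r)$. Then
\[
\Phi_\rho(1)=\int_0^1f(r)\,r^{-1-\sigma}dr .
\]
On $(0,1]$, the function $f$ is non-decreasing and at most $2r^{n/p}$. Since $n\le p$, the function $f(r)/r$ is non-increasing.

\medskip
\noindent\textbf{Step 1.} Decomposing the modulus.

Let $g(r)=\inf_{0<u\le1}f(u)(1+r/u)$. This function is concave and non-decreasing, $g(0)=0$, and $f\le g\le2f$ on $(0,1]$. Let $g_J$ be its piecewise linear interpolation at the points $0,2^{-J},\dots,\frac12,1$. The slopes of $g_J$ are non-negative and non-increasing, so
\[
g_J(r)=\sum_{j=0}^Ja_j\min\{1,2^jr\} \qquad \text{with } a_j\ge0 .
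\]
By concavity, $g_J\le2f$ on $(0,1]$, and $g_J\ge f/2$ on $[2^{-J},1]$. For $J$ large enough we therefore have
\begin{align} \label{coefficients}
\frac14\Phi_\rho(1)\le\int_0^1g_J(r)\,r^{-1-\sigma}dr\le\frac1{\sigma(1-\sigma)}\sum_{j=0}^Ja_j2^{j\sigma}.
\end{align}
For $t\in[0,\frac12]$, define
\[
x_t=\sum_{j=0}^J2^{-j/p}\cos(2^{j+2}\pi t), \qquad z_t=\sum_{j=0}^Ja_j\sin(2^{j+2}\pi t),
\]
and keep both functions constant on $[\frac12,1]$. Their increments satisfy
\begin{align} \label{increments}
\begin{split}
|x_{s,t}|&\le4\pi\sum_{j\ge0}2^{-j/p}\min\{1,2^j(t-s)\}\le C_p(t-s)^{1/p},\\
|z_{s,t}|&\le4\pi g_J(t-s)\le8\pi f(t-s).
\end{split}
\end{align}
The first line uses $p>1$. By orthogonality and \eqref{coefficients},
\begin{align} \label{area}
\int_0^{1/2}x_{0,u}\,dz_u=\pi\sum_{j=0}^Ja_j2^{j\sigma}\ge\frac{\pi\sigma(1-\sigma)}4\,\Phi_\rho(1).
\end{align}

\medskip
\noindent\textbf{Step 2.} The two rough paths.

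Let $\ell=(\operatorname{ad}e_1)^{n-1}e_2$, a Lie element of degree $n$. Let $b_t=(t-\frac12)_+$ and $\kappa>0$. Define $X_{s,t}$ and $Y_{s,t}$ by $X_{s,s}=Y_{s,s}=1$ and the ordinary differential equations in $t$
\[
dX=\kappa X\,(e_1\,dx+e_3\,db), \qquad dY=\kappa Y\,(e_1\,dx+e_3\,db+\ell\,dz).
\]
Both are multiplicative, and their values are exponentials of Lie series. They agree below level $n$, and
\[
Y^n_{s,t}-X^n_{s,t}=\kappa z_{s,t}\,\ell, \qquad X_{s,t}=\exp(\kappa x_{s,t}e_1)\exp(\kappa b_{s,t}e_3).
\]
By \eqref{increments}, we can fix $\kappa=\kappa(p,\beta)$ so small that $|\kappa x_{0,t}|\le1$, both paths satisfy \eqref{control} for $k\le n$, and \eqref{close} holds.

Since $x,z,b$ are Lipschitz, the level $m$ parts of $X_{s,t}$ and $Y_{s,t}$ are $O((t-s)^{m/n})$, and hence $O((t-s)^{m/p})$. So $X$ and $Y$ are the extensions given by Theorem \ref{extension}.

\medskip
\noindent\textbf{Step 3.} The lower bounds.

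Write $1^j2$ for the word made of $j$ letters $1$ followed by the letter $2$. Every word in $\ell$ contains the letter $2$. The only one which ends with it is $1^{n-1}2$, and its coefficient is $1$. Hence
\begin{align} \label{coefficient}
Y^{1^n2}_{0,t}=\kappa^2\int_0^tx_{0,u}\,dz_u .
\end{align}
We have $Y_{0,1}=Y_{0,1/2}\exp(\kappa e_3/2)$, and $Y_{0,1/2}$ does not involve the letter $3$. The coefficient of the word $1^n2\,3^{m-n-1}$ in $Y_{0,1}$ is therefore
\[
\frac{(\kappa/2)^{m-n-1}}{(m-n-1)!}\;\kappa^2\int_0^{1/2}x_{0,u}\,dz_u .
\]
Its coefficient in $X_{0,1}$ is zero. With \eqref{area}, this gives the first lower bound.

For the second, take $V_1=\partial_1$, $V_2=\psi(y_1)\partial_2$ and $V_3=0$ on $\RR^2$, where $\psi\in C_b^\infty$ equals $y_1^n/n!$ on $[-1,1]$. The only non-zero functions $V_w$ are $V_1=(1,0)$ and $V_{1^j2}=(0,\psi^{(j)}(y_1))$. Let $y_t=(\kappa x_{0,t},\,Y^{1^n2}_{0,t})$. Multiplicativity gives
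\[
Y^{1^n2}_{0,v}-Y^{1^n2}_{0,u}=\sum_{j=0}^n\frac{(\kappa x_{0,u})^{n-j}}{(n-j)!}\,Y^{1^j2}_{u,v},
\]
so that $y_v-\mu(y_u,Y_{u,v})=(0,Y^{1^n2}_{u,v})$. By Theorem \ref{euler}, $|y_v-\phi^Y_{u,v}(y_u)|\le C(v-u)^{1+\theta}$.

The maps $\phi^Y_{v,1}$ are uniformly Lipschitz. Summing as in \eqref{flow telescope} over finer and finer partitions, we find that $y_1=\phi^Y_{0,1}(0)$. The same argument applies to $X$, and shows that the second coordinate of $\phi^X_{0,1}(0)$ is $0$. Now \eqref{coefficient} and \eqref{area} complete the proof.
\end{proof}

\section{An application}

We return to the random paths mentioned in the introduction. Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(\frac14,\frac12)$. Let $X$ be its canonical lift, and let $Y$ be the signature of its piecewise linear interpolation with mesh $\tau\in(0,1]$. Then $\phi^Y$ is the Wong--Zakai approximation of $\phi^X$.

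Friz and Riedel \cite{FR} proved convergence at every rate below $2H-\frac12$, for vector fields of regularity $(\frac12-H)^{-1}$, a number which always exceeds $4$. Moment versions with the same loss are in \cite{BFRS}. Naganuma \cite{N} reached the endpoint for $H>\frac13$ and smooth vector fields, and related schemes are treated for $H>\frac13$ in \cite{AN}. For signatures, the recent paper of Huber \cite{Hu} gives a lower bound of order $\tau^{2H-1/2}$ when $d\ge2$, while its upper bound for $H<\frac12$ retains the loss. The following theorem gives the endpoint in the whole range. For $H\le\frac13$ it needs only the regularity required for uniqueness, and for $H>\frac13$ it needs $V\in C_b^3$.

\begin{thm} \label{WZ}
Let $V\in C_b^{3,\alpha}$, where $\alpha\in[0,1]$ and $3+\alpha>1/H$. For all $q<\infty$ and $m\ge1$, there is $C$ independent of $\tau$ such that
\[
\Big\|\sup_{t\le1}\|X^m_{0,t}-Y^m_{0,t}\|\Big\|_{L^q}
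+\Big\|\sup_{t\le1}\sup_y\big|\phi^X_{0,t}(y)-\phi^Y_{0,t}(y)\big|\Big\|_{L^q}\le C\tau^{2H-\frac12}.
\]
\end{thm}

We take $n=3$, and fix $p\in(1/H,\min\{4,3+\alpha\})$ so close to $1/H$ that $\frac4p-1>2H-\frac12$. We use two known facts.
\begin{enumerate}
\item[(a)] $X$ is a geometric $p$-rough path. Each $X^k_{u,v}$ is the limit, in every $L^q$, of the corresponding iterated integrals of piecewise linear interpolations of $B$ as the mesh tends to $0$ (\cite{CQ} and Chapter 15 of \cite{FV}).
\item[(b)] For $\eta'>0$, let $N$ be the least number of intervals into which $[0,2]$ can be cut so that the $p$-variation norm of $X$ on each is at most $\eta'$. Then $N$ has exponential moments of all orders (\cite{CLL,FR2}).
\end{enumerate}
Apply Lemma \ref{lipschitz} with $\omega$ equal to a suitable constant times the $p$-th power of the $p$-variation norm of $X$. This gives $L\le2^N$ for a suitable $\eta'$, so $L$ has all moments.

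The probabilistic input is an estimate on one fixed interval. Its proof rests on the summability of the correlations between mesh cells, a property also used in \cite{Hu}.

\begin{lem} \label{moments}
Let $I$ be an interval of length $r$ with endpoints in $\tau\mathbb Z$. Then $R^1_I=0$, and
\[
\|R^2_I\|_{L^q}\le C_q\,\tau^{2H-\frac12}\,r^{\frac12}, \qquad \|R^3_I\|_{L^q}\le C_q\,\tau^{2H-\frac12}\,r^{\frac12+H}.
\]
\end{lem}

\begin{proof}
By scaling, stationarity of increments and hypercontractivity, we may assume that $\tau=1$, $I=[0,M]$ and $q=2$. Let $\cH_i$ be the closed span in $L^2$ of the increments of $B$ within $[i,i+1]$.

For a step function $f$ and a component $B^a$ of $B$, we have
\[
\mathbb E\Big(\int f\,dB^a\Big)^2=\frac{H(1-2H)}2\iint_{\RR^2}\frac{(f(u)-f(v))^2}{|u-v|^{2-2H}}\,du\,dv .
\]
(Check this for indicators of intervals, and polarize.) If $f$ is supported in $[i,i+1]$, restricting $v$ to $[i+2,i+3]$ shows that $\|f\|_{L^2}\le C\|\int f\,dB^a\|_{L^2}$. If moreover $g$ is supported in $[j,j+1]$ with $|i-j|\ge2$, then the covariance of $\int f\,dB^a$ and $\int g\,dB^a$ is
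\[
H(2H-1)\iint f(u)g(v)|u-v|^{2H-2}\,du\,dv .
\]
The components of $B$ are independent. It follows that the orthogonal projection from $\cH_j$ to $\cH_i$ has norm at most $\lambda_{|i-j|}$, where $\lambda_k=\min\{1,C(1+k)^{2H-2}\}$ is summable. Consequently, for $k\ge1$ and $f_i\in\cH_i^{\otimes k}$,
\begin{align} \label{almost orthogonal}
\sum_{i,j<M}|\langle f_i,f_j\rangle|\le\sum_{i,j<M}\lambda_{|i-j|}\|f_i\|\|f_j\|\le CM\max_i\|f_i\|^2 .
\end{align}

Let $A_i=R^2_{i,i+1}$. Since $R^1_{i,i+1}=0$, identity \eqref{telescope} gives
\[
R^2_{0,M}=\sum_{i<M}A_i, \qquad R^3_{0,M}=\sum_{i<M}\big(B_{0,i}\,A_i+A_i\,B_{i+1,M}+R^3_{i,i+1}\big).
\]
Write $\mathcal I_k$ for the multiple Wiener integral of order $k$. The diagonal entries of $A_i$ vanish, and the others have mean zero by independence. By (a), each entry of $A_i$ is thus of the form $\mathcal I_2(a_i)$, with $a_i\in\cH_i^{\otimes2}$ symmetric. Likewise, each entry of $R^3_{i,i+1}$ is the sum of an element of $\cH_i$ and of $\mathcal I_3$ of an element of $\cH_i^{\otimes3}$. The norms of these kernels do not depend on $i$. So \eqref{almost orthogonal} bounds both $\sum_iA_i$ and $\sum_iR^3_{i,i+1}$ by $CM^{1/2}$ in $L^2$.

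It remains to bound $\sum_i\xi_i\,\mathcal I_2(a_i)$, where $\xi_i$ is a component of $B_{0,i}$ or of $B_{i+1,M}$. We have $\|\xi_i\|\le M^H$. Since $\xi_i$ is a sum of increments over distinct unit cells, its projection onto $\cH_i$ has norm at most $\sum_j\lambda_{|i-j|}\le C$. The product formula for multiple integrals reads
\[
\xi_i\,\mathcal I_2(a_i)=\mathcal I_3(\xi_i\otimes a_i)+2\,\mathcal I_1(a_i\otimes_1\xi_i),
\]
and the contraction $a_i\otimes_1\xi_i$ is an element of $\cH_i$ of norm at most $C$. By \eqref{almost orthogonal},
\[
\Big\|\sum_{i<M}\xi_i\,\mathcal I_2(a_i)\Big\|_{L^2}^2\le6M^{2H}\sum_{i,j<M}|\langle a_i,a_j\rangle|+CM\le CM^{1+2H}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{WZ}]
Choose $J$ such that $T=2^J\tau\in[1,2)$. We work on $[0,T]$ in place of $[0,1]$. For $k\le3$ and every interval $I$,
\begin{align} \label{a priori}
\|X^k_I\|_{L^q}+\|Y^k_I\|_{L^q}\le C_q|I|^{kH}.
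\end{align}
For $X$ this follows by scaling. For $Y$ it follows from Lemma \ref{moments} if $I$ is a union of cells, from linearity if $I$ lies in one cell, and from multiplicativity in general. By Kolmogorov's criterion for rough paths (Appendix A of \cite{FV}), there is a random $\Lambda\ge1$, with all moments bounded uniformly in $\tau$, such that $X$ and $Y$ are controlled by $\omega(u,v)=\Lambda^p(v-u)$ with constant $\beta_p$.

Let $\cP_K$ divide $[0,T]$ into equal intervals of length $r_K=2^{-K}T$. These partitions form a dyadic system of size $\Lambda^pT$. We have $D_{0,T}\le\Lambda^3S$, where we put
\[
S=\sum_{K\ge0}\sum_{I\in\cP_K}\sum_{k=1}^3r_K^{\frac{4-k}p}\|R^k_I\|, \qquad
U=\sum_{K\ge0}\max_{I\in\cP_K}\sum_{k=1}^3\|R^k_I\| .
\]
We use Lemma \ref{moments} for $K\le J$, and \eqref{a priori} for $K>J$. Since $1/H<p<4$,
\[
\|S\|_{L^q}\le C\tau^{2H-\frac12}\sum_{K\le J}r_K^{\frac2p-\frac12}+C\sum_{K>J}r_K^{\frac4p-1}\le C\tau^{2H-\frac12}.
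\]
We may assume that $1/q<\frac12-H$. Bounding each maximum in $U$ by an $\ell^q$ sum, we get
\[
\|U\|_{L^q}\le C\tau^{2H-\frac12}\sum_{K\le J}r_K^{\frac12-\frac1q}+C\sum_{K>J}r_K^{H-\frac1q}\le C\tau^{2H-\frac12}.
\]

If $t/T$ is a dyadic rational, then $[0,t]$ has a partition $\cP$ which contains at most one interval from each $\cP_K$. With the induced systems on these intervals,
\[
\sum_{I\in\cP}\Big(\sum_{k=1}^3\|R^k_I\|+D_I\Big)\le U+\Lambda^3S .
\]
Theorem \ref{main} with \eqref{telescope}, and Theorem \ref{flows} with \eqref{flow telescope}, now give
\[
\|R^m_{0,t}\|\le C\Lambda^{2m}(U+\Lambda^3S), \qquad \|\phi^X_{0,t}-\phi^Y_{0,t}\|_\infty\le CL^2(U+\Lambda^3S).
\]
By continuity, these bounds hold for all $t\le T$. The theorem follows from H\"older's inequality.
\end{proof}

\end{document}
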